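\documentclass[final]{svjour2}
\usepackage{amsmath,amssymb}
\usepackage{mathptmx}
\usepackage[numbers]{natbib}
\journalname{Journal of Low Temperature Physics}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Exact Instability Threshold and Vortex Line Density for Domain Wall Pairs in Two-component Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine analytically all unstable excitations of a domain wall and an anti-wall with phase difference $\pi$ in phase-separated two-component Bose-Einstein condensates.
At every distance between the walls there is exactly one unstable snake branch, and a second, varicose branch exists if and only if $g_{12}>3g$.
Both dispersion relations are obtained in closed form for distant walls.
For $g_{12}\le 3g$ we prove that a weak random seed nucleates singly quantized vortex lines, and we compute their mean density.
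For $g_{12}<3g$ and distant walls it is asymptotic to $(1-\mu_2/\mu_1)/(3\xi\sqrt{g_{12}/g-1})$, where $\xi$ is the healing length.
\end{abstract}

\section{Introduction}
When two topological defects annihilate, they can leave defects of lower dimension behind.
Two-component Bose-Einstein condensates (BECs) allow this process to be observed directly.
Anderson {\it et al.} \cite{Anderson} prepared a dark soliton filled with a second component and saw it decay into vortex rings after the filling was removed.
In an immiscible mixture, such a dark-bright soliton is a bound pair of domain walls \cite{HS}.

Takeuchi {\it et al.} \cite{TKNT} studied this pair as an analogue of a D-brane and an anti-D-brane.
For the coupling ratio $\gamma=g_{12}/g=2$, they found numerically an unstable band that shrinks as the distance $R$ between the walls grows.
They estimated the vortex line density as $n_v\sim k_{\max}$, where $k_{\max}$ is the most unstable wave number.
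Their later work \cite{TKTN,TKTN2} described the vortices as kinks of an effective tachyon field and used the estimate $n_v\sim k_{\max}/\pi$.
That theory rests on an ansatz for small $R$ and loses the instability at a finite distance.
Filled solitons have also been studied in the Manakov case \cite{MY}, with the filling frozen \cite{BP}, and in an adiabatic approximation \cite{KWCF}.
To our knowledge, the number of unstable branches, their dependence on $R$, and the constant in the line density have not been derived from the Gross-Pitaevskii (GP) equations.

In this paper, we derive all three without an ansatz.
We first count the unstable modes for every $\gamma>1$ and every $R$.
The count changes at $\gamma=3$, independently of $R$: above this value the thickness of the layer is also unstable.
We then show that, as $R\to\infty$, the growth rate of the snake mode obeys
\begin{equation}
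\Gamma_s^2\simeq\frac{\sigma_{\rm w}}{mn_1^0}\,k^2(k_c-k),\qquad k_{\max}\simeq\frac23k_c ,
\end{equation}
where $\sigma_{\rm w}$ is the tension of one wall, $n_1^0$ is the bulk density, and $k_c$ is given in Sec.~\ref{sec:far}.
Finally, for $\gamma\le3$ we follow the full GP equations until vortices have formed.
For $\gamma<3$ and distant walls, their length per unit area is
\begin{equation}
n_v\simeq\frac{1-\mu_2/\mu_1}{3\xi\sqrt{\gamma-1}} .
\label{eq:main}
\end{equation}

\section{Wall and anti-wall in two-component BECs}
We take equal masses $m$ and couplings $g_{11}=g_{22}=g$, and fix any $\gamma=g_{12}/g>1$.
Let $\nu=\mu_2/\mu_1$ be the ratio of the chemical potentials, and let $\xi=\hbar/\sqrt{m\mu_1}$.
We measure length, time and density in units of $\xi/\sqrt2$, $\hbar/\mu_1$ and $n_1^0=\mu_1/g$.
The GP equations are then
\begin{equation}
\begin{aligned}
i\partial_t\Psi_1&=(-\nabla^2+|\Psi_1|^2+\gamma|\Psi_2|^2-1)\Psi_1,\\
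i\partial_t\Psi_2&=(-\nabla^2+|\Psi_2|^2+\gamma|\Psi_1|^2-\nu)\Psi_2 .
\end{aligned}
\label{eq:GP}
\end{equation}
By a {\it wall pair} we mean a real stationary solution $(u(z),v(z))$,
\begin{equation}
u''=u(u^2+\gamma v^2-1),\qquad v''=v(v^2+\gamma u^2-\nu),
\label{eq:ODE}
\end{equation}
in which $u$ is odd with $u'>0$, $v$ is even with $v'<0$ for $z>0$, and $(u,v)\to(1,0)$ as $z\to\infty$.
The walls lie at $z=\pm\ell$, where $u(\ell)=v(\ell)$, and $R=2\ell$.
Our results hold for every wall pair, so uniqueness is not needed.
Unless stated otherwise, integrals and inner products are over $z>0$.
We write
\[
\eta=1-u^2,\quad w=-v'/v,\quad p=u'(0),\quad N=\textstyle\int v^2,\quad T=(u',v'),\quad \tau=\|T\|^2 .
\]

Wall pairs exist for every $N>0$, by a standard rearrangement argument (compare Ref.~\cite{LM} for miscible mixtures).
Minimize
\[
G=\int\left(u'^2+v'^2+\tfrac12\eta^2+\tfrac12v^4-\gamma\eta v^2\right)
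\]
subject to $u(0)=0$ and $\int v^2\le N$.
Truncation and decreasing rearrangement of $1-u$ and $|v|$ do not raise $G$.
Hence there is a monotone minimizing sequence with $0\le\eta\le Cz^{-1/2}$.
Along a subsequence $\int\eta v^2$ passes to the limit, and a minimizer exists.
It has $\int v^2=N$.
Otherwise we could add, far away, a wide bump of small mass with $\eta=\gamma v^2$, whose negative energy $-\frac12(\gamma^2-1)\int v^4$ outweighs its gradient energy.
The strong maximum principle for $u'$ and $v'$ makes the monotonicity strict.

These pairs have $R\to\infty$ as $N\to\infty$.
Indeed, a slab-shaped trial function bounds
\[
G+(\gamma-1)N=\int\left[u'^2+v'^2+\tfrac12(\eta-v^2)^2+(\gamma-1)u^2v^2\right]
\]
uniformly in $N$.
The integrand is at least $cv^2$ where $v\le u$, so $N\le C(\ell+1)$.
Here and below, $c$ and $C$ denote positive constants.

Every wall pair has the first integral
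\begin{equation}
u'^2+v'^2=W\equiv\tfrac12\eta^2+\tfrac12v^4-\nu v^2+\gamma u^2v^2 .
\label{eq:first}
\end{equation}
Combining it with Eq.~(\ref{eq:ODE}) gives
\begin{equation}
2v^2w'=\eta^2-v^4-2u'^2 .
\label{eq:w}
\end{equation}
We also have $v(0)^2\le\nu<\gamma$.
The first inequality is $v''(0)\le0$.
For the second, $u'v-uv'$ is positive at $0$, vanishes at infinity, and has derivative $uv[(\gamma-1)(v^2+\eta)+\nu-\gamma]$.

The stability analysis rests on the following pointwise inequalities for $z\ge0$, in which $\rho=w'/u'$:
\begin{gather}
v^2<\eta,\qquad p\eta\le u'<\eta/\sqrt2,\label{eq:ineq}\\
|\rho|<\sqrt2\ \ (\gamma<3),\qquad \rho=\sqrt2\ \ (\gamma=3),\qquad \rho>\sqrt2\ \ (\gamma>3).\label{eq:rho}
\end{gather}
We prove them by maximum principles, in the spirit of Modica's gradient bound \cite{Modica}.

First, $vv''=W+(v^4-\eta^2)/2$ and $uu''=u^2(\gamma v^2-\eta)$.
Thus $(u^2+v^2)''>0$ wherever $v^2\ge\eta$.
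The even function $u^2+v^2$ tends to $1$ and has no maximum of height $\ge1$, so $v^2<\eta$.
Next, put $I(z)=\exp(-\sqrt2\int_0^zu)$.
The function $I(\sqrt2u'-\eta)$ has derivative $\sqrt2\gamma Iuv^2$ and tends to zero, so $u'<\eta/\sqrt2$.

For the remaining inequalities, suppose that
\begin{equation}
X'=c_1Z,\qquad Z'=c_2X-F,\qquad Z(0)=0,\qquad X(\infty)=0,
\label{eq:mp}
\end{equation}
with positive functions $c_1,c_2$.
If $F>0$, then $X>0$.
Otherwise $X$ has a nonpositive minimum at some $z_0\ge0$.
There $Z=0$ and $Z'<0$, so $X$ decreases beyond $z_0$, a contradiction.
In the same way, $F<0$ gives $X<0$, and $F=0$ gives $X=0$.

Take $X=2u'^2-\eta^2+\gamma\eta v^2$ and $Z=uu'/\eta-w$.
Equations (\ref{eq:ODE}) and (\ref{eq:w}) give
\[
X'=2\gamma\eta v^2Z,\qquad
Z'=\Big(\frac1{2\eta}+\frac{u^2}{\eta^2}+\frac1{2v^2}\Big)X-\frac{\gamma-1}2(\eta+v^2).
\]
Hence $X>0$.
Since $(u'/\eta)'=uX/\eta^2$, we obtain $u'\ge p\eta$.

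Now take $P=\sqrt2u'+v^2-\eta$ and $q=(\gamma-1)u/\sqrt2-w$.
Equation (\ref{eq:w}) gives
\begin{equation}
2v^2(w'\mp\sqrt2u')=\eta^2-(\sqrt2u'\pm v^2)^2 .
\label{eq:factor}
\end{equation}
The lower signs and Eq.~(\ref{eq:ineq}) show that $\rho>-\sqrt2$.
The upper signs give $w'-\sqrt2u'=-c_2P$, with $c_2=(\eta+v^2+\sqrt2u')/(2v^2)>0$.
Differentiating $IP$ and $q$, we find
\begin{equation}
(IP)'=2Iv^2q,\qquad q'=c_2P-\frac{3-\gamma}{\sqrt2}\,u' .
\label{eq:Pq}
\end{equation}
This has the form (\ref{eq:mp}), so $P$ has the sign of $3-\gamma$ everywhere.
Equation (\ref{eq:rho}) follows.

At $z=0$, Eq.~(\ref{eq:first}) reads $2(1-\nu)v^2=P(\sqrt2p+1-v^2)$.
Therefore $\mu_1-\mu_2$ also has the sign of $3-\gamma$, for every wall pair.

\section{Counting the excitations with complex frequencies}
\label{sec:count}
Write the perturbation of $(\Psi_1,\Psi_2)$ as $a+ib$, with real two-component fields $a$ and $b$.
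For a wave number $k>0$ along the walls, the Bogoliubov-de Gennes equations are
\begin{equation}
\dot a=(L_-+k^2)b,\qquad \dot b=-(L_++k^2)a .
\label{eq:BdG}
\end{equation}
Here $L_-={\rm diag}(L_1,L_2)$ and $L_+=-\partial_z^2+H$, with
\begin{gather*}
L_1=-\partial_z^2+u^2+\gamma v^2-1,\qquad L_2=-\partial_z^2+v^2+\gamma u^2-\nu,\\
H=\begin{pmatrix}3u^2+\gamma v^2-1&2\gamma uv\\ 2\gamma uv&3v^2+\gamma u^2-\nu\end{pmatrix}.
\end{gather*}
We have $L_1u=L_2v=0$ and $L_+T=0$.
Reflection in $z$ splits the problem into two sectors.
In the {\it snake} sector the two components are (even, odd), and the walls bend together.
In the {\it varicose} sector they are (odd, even), and the thickness varies.
An unstable mode is a square-integrable solution proportional to $e^{\Gamma t}$ with ${\rm Re}\,\Gamma>0$.

\medskip\noindent
{\bf Result 1.} {\it For every wall pair, all unstable modes have real $\Gamma$.

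(a) The snake sector has exactly one unstable mode for $0<k<k_c$ and none for $k\ge k_c$, where $0<k_c\le p<1/\sqrt2$.
Its growth rate satisfies $\Gamma_s^2\le4p\tau k^2(1-k^2/k_c^2)$.
Every maximizer $k_{\max}$ of $\Gamma_s$ lies in $(0,k_c/\sqrt2]$.

(b) If $\gamma\le3$, the varicose sector has no unstable mode.
If $\gamma>3$, there is $k_v>0$ such that it has exactly one for $0<k<k_v$ and none for $k\ge k_v$.}
\medskip

We use a classical variational principle \cite{VK}; see Ref.~\cite{RT} for a related criterion.
Call the two operators in Eq.~(\ref{eq:BdG}) $A$ and $B$, in either order.
Suppose that $A\ge k^2$ and that $B$ has at most one negative direction.
A mode solves $B\phi=-\Gamma^2A^{-1}\phi$, so $\Gamma^2$ is real, and instability requires $\ip{\phi}{B\phi}<0$.
Two independent unstable modes could be chosen $A^{-1}$-orthogonal and would give two negative directions.

Conversely, suppose that $B$ has a negative direction.
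The bottom of the spectrum of $B+sA^{-1}$ is negative at $s=0$, and is at least $2\sqrt s-C$ because $B-A$ is bounded.
The essential spectrum stays in $[k^2,\infty)$.
The bottom therefore crosses zero as an eigenvalue, which yields an unstable mode with
\begin{equation}
\Gamma^2=\max_\phi\frac{-\ip{\phi}{B\phi}}{\ip{\phi}{A^{-1}\phi}} .
\label{eq:var}
\end{equation}
This simple isolated eigenvalue is continuous in $k$.
It remains to find the negative directions of $L_\pm$.

In the snake sector, write $a=(u'f,v'h)$.
Integration by parts with $L_+T=0$ gives
\begin{equation}
\ip{a}{L_+a}=\int\left[u'^2f'^2+v'^2h'^2+2\gamma uv\,u'|v'|(f-h)^2\right]\ge0 ,
\label{eq:Jacobi}
\end{equation}
as for a single wall \cite{ABCP}.
Similarly, $\ip{v\theta}{L_2v\theta}=\int v^2\theta'^2$, and $\ip{u\theta}{L_1u\theta}=\int u^2\theta'^2$ when $u\theta$ vanishes at $0$.
Thus $L_-\ge0$ in the varicose sector.
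In the snake sector, $L_-\ge0$ under the single condition $b_1(0)=0$.
By Eq.~(\ref{eq:Jacobi}), $L_+\ge0$ in the varicose sector under the single condition $a_2(0)=0$.
The principle (\ref{eq:var}) therefore applies to both sectors.

To prove (a), let $b_1$ be $u$, cut off slowly at large $z$, plus $s\phi$, where $\phi$ has compact support and $\phi(0)=1$.
As the cutoff recedes, the quadratic form of $L_1$ tends to $-2ps+O(s^2)$.
Hence $L_-$ has exactly one negative eigenvalue, which we call $-k_c^2$.

If a bounded function $Y$ satisfies $Y'\ge Y^2/u^2-k^2u^2$, completing the square gives
\begin{equation}
\int_{z_0}^\infty u^2(\theta'^2+k^2\theta^2)\ge Y(z_0)\theta(z_0)^2 .
\label{eq:Ric}
\end{equation}
For smooth $b_1=u\theta$ with arbitrary $b_1(0)$, we have
\begin{equation}
\ip{b_1}{L_1b_1}=\lim_{z_0\to0}\Big[\int_{z_0}^\infty u^2\theta'^2-(uu'\theta^2)(z_0)\Big].
\label{eq:sing}
\end{equation}
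Since $u'\ge p\eta$, the choice $Y=pu$, $k=p$ is allowed in Eq.~(\ref{eq:Ric}).
The resulting boundary term $(p-u')b_1^2/u$ tends to zero, so $k_c\le p$.

Next let $b=(u\theta,v\theta_2)$ be in the snake sector, and put $\lambda=pb_1(0)$.
Integrating $\ip bT$ by parts and completing squares in $\theta'$ and $\theta_2'$, we get
\[
\ip b{L_-b}+4\lambda\ip bT\ge\liminf_{z_0\to0}\Big[(2\lambda\eta\theta-uu'\theta^2)(z_0)-\lambda^2\!\int_{z_0}^\infty\!\Big(\frac{\eta^2}{u^2}+v^2\Big)\Big].
\]
By Eq.~(\ref{eq:ineq}), the last integrand is at most $\eta/u^2\le u'/(pu^2)$.
With this bound the terms proportional to $1/u(z_0)$ cancel, leaving $\lambda^2/p$.
Therefore
\begin{equation}
\ip b{L_-b}\ge-4p\ip bT^2 .
\label{eq:long}
\end{equation}
Since $T$ is an eigenvector of $L_++k^2$,
\begin{equation}
\ip b{(L_++k^2)^{-1}b}\ge\ip bT^2/(\tau k^2).
\label{eq:proj}
\end{equation}
Equation (\ref{eq:var}) now gives $\Gamma_s^2\le4p\tau k^2$.

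For fixed $b$, the quantity $-\ip b{(L_-+k^2)b}/(k_c^2-k^2)$ is nonincreasing in $k$, while $k^2\ip b{(L_++k^2)^{-1}b}$ is nondecreasing.
Hence $\Gamma_s^2/[k^2(k_c^2-k^2)]$ is nonincreasing.
This gives the stated bound on $\Gamma_s$, and shows that $\Gamma_s$ decreases strictly for $k>k_c/\sqrt2$.

To prove (b), write a varicose field as $a=fT+(0,vh)$ with $f(0)=0$.
Here $f$ displaces the profile and $h$ changes $v$ at fixed $u$.
In $\ip a{L_+a}$, the part $fT$ contributes $\int|T|^2f'^2$, and the part $(0,vh)$ contributes $\int(v^2h'^2+2v^4h^2)$.
The cross term is $2\int f'(vv'h'+v^2w'h)$.
Their sum is
\begin{equation}
\ip a{L_+a}=\int\left[v^2(h'-wf')^2+(u'f'+\rho v^2h)^2+(2-\rho^2)v^4h^2\right].
\label{eq:squares}
\end{equation}
For $\gamma\le3$ this is nonnegative by Eq.~(\ref{eq:rho}).

For $\gamma>3$, solve $f'=-\rho v^2h/u'$ and $h'=wf'$ on $[0,M]$ with $f(0)=0$ and $h(0)=1$.
Keep $f$ and $h$ constant for $z>M$.
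Then $0<h\le1$, and
\[
\ip a{L_+a}=\int_0^M(2-\rho^2)v^4h^2+2h(M)^2\int_M^\infty v^4 .
\]
The first term is negative and decreases with $M$, and the second tends to zero.
Thus $L_+$ has exactly one negative eigenvalue, which we call $-k_v^2$.
This proves Result 1.

The threshold extends to unequal masses and couplings, for wall pairs with $\mu_2<g_{12}\mu_1/g_{11}$.
After rescaling, $\gamma=g_{12}/\sqrt{g_{11}g_{22}}$, and $v''$ in Eq.~(\ref{eq:ODE}) acquires the factor $D=(m_1/m_2)\sqrt{g_{11}/g_{22}}$.
The same factor multiplies $v'^2$ in Eq.~(\ref{eq:first}) and the first square in Eq.~(\ref{eq:squares}).
In Eqs.~(\ref{eq:w}) and (\ref{eq:factor}) and in the definition of $\rho$, $w'$ becomes $Dw'$.
The proofs of $v^2<\eta$ and $u'<\eta/\sqrt2$ are unchanged.
In Eq.~(\ref{eq:Pq}), $c_2$ becomes $c_2/D$ and the number $3$ becomes $1+2/D$.
Hence the varicose instability exists if and only if
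\begin{equation}
g_{12}>\sqrt{g_{11}g_{22}}+2\,\frac{m_2}{m_1}\,g_{22}.
\end{equation}
We now return to the symmetric mixture.

\section{Dispersion relations for distant walls}
\label{sec:far}
A single wall $(U,V)$ is a positive solution of Eq.~(\ref{eq:ODE}) with $\nu=1$ that joins $(0,1)$ at $-\infty$ to $(1,0)$ at $+\infty$.
For every $\gamma>1$ a strictly monotone wall exists \cite{ABCP}, and it is unique up to translation \cite{AS}.
We center it by $U(0)=V(0)$.
Its tension $\sigma$, decay rate $\kappa$ and tail amplitude ${\cal A}>0$ are
\[
\sigma=2\int_{-\infty}^\infty(U'^2+V'^2),\qquad \kappa=\sqrt{\gamma-1},\qquad {\cal A}=\lim_{z\to-\infty}e^{-\kappa z}U(z).
\]
For $\gamma=3$, the known solution $U=1-V=[1+\tanh(z/\sqrt2)]/2$ \cite{MNT} gives $\sigma=2\sqrt2/3$ and ${\cal A}=1$.
In this section $\gamma$ is fixed and constants are independent of $R$.
The sign $\simeq$ means that the ratio tends to $1$ as $R\to\infty$.

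\medskip\noindent
{\bf Result 2.} {\it (a) For every $\gamma>1$, uniformly in $0<k<k_c$,
\begin{equation}
\Gamma_s^2=2\sigma k^2\,[k_c-k+o(k_c)],\qquad k_c\simeq4\kappa{\cal A}^2e^{-\kappa R}.
\label{eq:snake}
\end{equation}
Hence $k_{\max}\simeq2k_c/3$ for every maximizer, and $\max\Gamma_s^2\simeq8\sigma k_c^3/27$.
If $\gamma<3$, then also $k_c\simeq(1-\nu)/\kappa$.

(b) For $\gamma>3$, uniformly in $0<k<k_v$, the varicose growth rate obeys
\begin{equation}
\Gamma_v^2\simeq\sigma Rk^2(k_v^2-k^2),\qquad k_v^2\simeq2\sqrt2\,(\nu-1)/\sigma .
\label{eq:varicose}
\end{equation}
Moreover $\max\Gamma_v\simeq(\nu-1)\sqrt{2R/\sigma}$, and $\max\Gamma_s/\max\Gamma_v$ tends to zero exponentially in $R$.}
\medskip

We begin with the profiles.
Since $0\le u,v\le1$ and $0<\nu<\gamma$, the shifted profiles $(u,v)(\ell+\cdot)$ converge along subsequences to a monotone solution that satisfies Eq.~(\ref{eq:first}).
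Its end states are critical points of $W$ with $W=0$.
Apart from $(1,0)$, the critical points are $(0,0)$, $(0,\sqrt\nu)$ and possibly a mixed state, which requires $\nu<\gamma$.
The values of $W$ there are $1/2$, $(1-\nu^2)/2$ and $(\gamma-\nu)^2/[2(\gamma^2-1)]$.
The left end has $u\le v$, so it is $(0,1)$ and $\nu\to1$.
The right end has $u\ge v$, so it is $(1,0)$.
By uniqueness the limit is $(U,V)$, and by monotonicity the convergence is uniform on $z\ge0$.

Put $y=\sqrt\nu-v\ge0$.
For any small $\alpha>0$ there is $M$ such that, on $[0,\ell-M]$,
\[
u''\ge(\kappa-\alpha)^2u,\qquad y''\ge(\sqrt2-\alpha)^2y-\gamma u^2 .
\]
Comparison with hyperbolic cosines gives, on $[0,\ell]$,
\begin{equation}
u\le Ce^{-(\kappa-\alpha)(\ell-z)},\qquad y\le Ce^{-[\min(\sqrt2,2\kappa)-2\alpha](\ell-z)} .
\label{eq:decay}
\end{equation}
Let $d=-v''(0)=v(0)[\nu-v(0)^2]$.
At $z=0$ the first integral reads
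\begin{equation}
1-\nu^2=2p^2-d^2/v(0)^2 .
\label{eq:force}
\end{equation}
Thus $|1-\nu|\le Ce^{-c\ell}$.
On $[0,\ell]$ we then have $H={\rm diag}(\kappa^2,2)+O(e^{-c(\ell-z)})$ and $u''/u=\kappa^2+O(e^{-c(\ell-z)})$.

To find the amplitudes at the midplane, we use the identity
\begin{equation}
e^{r\ell}(\phi'+r\phi)(0)=(\phi'+r\phi)(\ell)-\int_0^\ell e^{r(\ell-z)}(\phi''-r^2\phi)\,dz .
\label{eq:tail}
\end{equation}
Take $\phi=u$ and $r=\kappa$.
By Eq.~(\ref{eq:decay}) and dominated convergence, the right side tends to $\lim_{z\to-\infty}e^{-\kappa z}(U'+\kappa U)$.
Therefore
\begin{equation}
p\simeq2\kappa{\cal A}e^{-\kappa\ell}.
\label{eq:p}
\end{equation}
If $\gamma<3$, then $\kappa<\sqrt2$, and Eq.~(\ref{eq:decay}) gives $d=o(p)$.
If $\gamma>3$, consider $\phi=-v'$.
It satisfies $\phi(0)=0$, $\phi'(0)=d$ and $\phi''\le[2+Ce^{-c(\ell-z)}]\phi$.
Gronwall's inequality gives $\phi(\ell)\le Cde^{\sqrt2\ell}$.
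Since $\phi(\ell)\to|V'(0)|>0$, we have $d\ge ce^{-\sqrt2\ell}$ and $p=o(d)$.
Equation (\ref{eq:force}) now yields
\begin{equation}
1-\nu\simeq p^2\quad(\gamma<3),\qquad \nu-1\simeq d^2/2\quad(\gamma>3).
\label{eq:nu}
\end{equation}
Physically, the two terms in Eq.~(\ref{eq:force}) are a repulsion carried by the tail of component $1$ and an attraction carried by the depletion of component $2$.
Their ranges coincide at $\gamma=3$.

We also need a spectral gap.
For large $M$ we have $H\ge2c$ on $|z-\ell|\ge M$.
An eigenfunction $\psi$ of $L_+$ with eigenvalue below $c$ satisfies $|\psi|''\ge c|\psi|$ there.
It therefore decays like $e^{-c|z-\ell|}$, uniformly in $R$.
This applies to $T$, so $\tau\to\sigma/2$.

Consider normalized eigenfunctions whose eigenvalues have a nonpositive limit.
After the shift, they converge strongly along subsequences to eigenfunctions of the single wall.
By Eq.~(\ref{eq:Jacobi}), the operator of the single wall is nonnegative, and its kernel is spanned by $(U',V')$.
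Two orthogonal eigenfunctions cannot both converge into this kernel.
Hence, in each sector, the spectrum of $L_+$ apart from its lowest eigenvalue lies above some $\Delta>0$ independent of $R$.

We now prove (a).
Let $\phi_0$ solve $L_1\phi_0=0$ with $\phi_0(0)=1$ and $\phi_0'(0)=0$, so that $u'\phi_0-u\phi_0'=p$.
On $[0,\ell-M]$, $\phi_0$ is increasing and at least $\cosh(\kappa z/2)$.
At fixed $z$ it tends to $\cosh\kappa z$.
Thus $u/\phi_0=p\int_0^z\phi_0^{-2}\simeq p/\kappa$ at $z=\ell-M$.
The same holds throughout $[\ell-M,\ell]$, where $(\phi_0/u)'=-p/u^2=O(p)$.

Define $\chi=u(\ell)\phi_0/\phi_0(\ell)$ for $z\le\ell$, and $\chi=u$ for $z\ge\ell$.
This function is positive, satisfies $\chi(z)\le2\chi(z')$ for $z\le z'$, and tends to $U$ after the shift.
It solves $L_1\chi=0$ except for a corner at $\ell$.
For $b=(\chi\theta,v\theta_2)$ in the snake sector, integration by parts gives exactly
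\begin{gather}
\ip b{(L_-+k^2)b}=E-K\theta(\ell)^2,\qquad K=\frac{p\,u(\ell)}{\phi_0(\ell)}\simeq\frac{p^2}\kappa,\label{eq:Jos}\\
E=\int\left[\chi^2(\theta'^2+k^2\theta^2)+v^2(\theta_2'^2+k^2\theta_2^2)\right].\nonumber
\end{gather}
The negative term is the energy of a Josephson junction near the phase difference $\pi$.
The picture of a dark-bright soliton as a mobile junction appears in Ref.~\cite{Bresolin}.

In Eq.~(\ref{eq:Ric}), take $Y=[1/k+\int_z^\infty(u^{-2}-u^2)]^{-1}$.
This gives
\begin{equation}
\int_\ell^\infty u^2(\theta'^2+k^2\theta^2)\ge\frac{k}{1+Ck}\,\theta(\ell)^2 .
\label{eq:flow}
\end{equation}
The Schwarz inequality gives
\begin{equation}
\chi(z)|\theta(z)-\theta(\ell)|\le C|z-\ell|^{1/2}\|\chi\theta'\| .
\label{eq:CS}
\end{equation}
Moreover $\int\chi u'\to1/2$, $\ip{v\theta_2}{v'}=-\frac12\int v^2\theta_2'$, and $N\simeq\ell$.
Together with the decay of $u'$, these facts imply
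\begin{equation}
\ip bT=[\tfrac12+o(1)]\,\theta(\ell)+O(\sqrt{\ell E}).
\label{eq:overlap}
\end{equation}

Suppose that the form (\ref{eq:Jos}) is negative, and normalize $\theta(\ell)=1$.
Then $k/(1+Ck)\le E<K$, so $k_c\le[1+o(1)]K$.
Since $\ell K\to0$, we also have $\ip bT\to1/2$.
Equations (\ref{eq:var}) and (\ref{eq:proj}) give $\Gamma_s^2\le4\tau k^2[K-k+o(K)]$.

For the opposite bound, take $\theta_2=0$, with $\theta=1$ for $z\le\ell$ and $\theta=e^{-k(z-\ell)}$ beyond.
Then $E\le k+C\ell k^2$ and $\|b\|^2\le C\ell+1/(2k)$.
The first estimate shows that $k_c\simeq K$.
For $k<k_c$, the spectral gap gives
\[
\ip b{(L_++k^2)^{-1}b}\le\frac{\ip bT^2}{\tau k^2}+\frac{\|b\|^2}\Delta=\frac{1+o(1)}{4\tau k^2}.
\]
Hence $\Gamma_s^2\ge4\tau k^2[K-k-o(K)]$.
With $\tau\to\sigma/2$ and Eqs.~(\ref{eq:p}) and (\ref{eq:nu}), this proves (a).

To prove (b), let $L_+\psi=-k_v^2\psi$ with $\|\psi\|^2=\tau$.
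By the gap argument, we can choose the sign of $\psi$ so that it has the same shifted limit as $T$.
Since $\kappa>\sqrt2$, the comparison for $|\psi|$ and $|T|$ bounds both by $Ce^{-(\sqrt2-\alpha)(\ell-z)}$ on $[0,\ell]$.
The differential equation gives the same bound for $\psi_1'(0)$.
Green's formula reads
\[
-k_v^2\ip\psi T=p\,\psi_1'(0)+d\,\psi_2(0).
\]
It shows first that $k_v^2\le Ce^{-c\ell}$.
We may then apply dominated convergence to Eq.~(\ref{eq:tail}) with $r=\sqrt2$, for both $\phi=\psi_2$ and $\phi=v'$.
The two right sides have the same limit, so $e^{\sqrt2\ell}[\sqrt2\psi_2(0)+d]\to0$.
Because $d\ge ce^{-\sqrt2\ell}$, we get $\psi_2(0)\simeq-d/\sqrt2$ and $p\psi_1'(0)=o(d^2)$.
Thus $k_v^2\tau\simeq d^2/\sqrt2$, which is the stated formula for $k_v$.

Now use Eq.~(\ref{eq:var}) with $B=L_++k^2$ and $\phi=\psi+\phi^\perp$, where $\phi^\perp\perp\psi$.
The numerator is at most $\tau(k_v^2-k^2)$.
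It is positive only if $\Delta\|\phi^\perp\|^2\le\tau k_v^2$, and then $\ip{\phi_2}v\to-1/2$ because $k_v\sqrt N\to0$.
Projection onto $(0,v)$ shows that the denominator is at least $[1+o(1)]/(4Nk^2)$.

For $\phi=\psi$, the rest of the denominator is negligible.
Its first component is
\[
\sup_\theta\frac{\ip{\psi_1}{u\theta}^2}{\int u^2(\theta'^2+k^2\theta^2)}\le\frac Ck ,
\]
by Eq.~(\ref{eq:flow}) and by Eq.~(\ref{eq:CS}) with $u$ in place of $\chi$.
The rest of its second component is at most $C\ell^2$, because $\int v^2[\theta-\theta(\ell)]^2\le C\ell^2\int v^2\theta'^2$.
On $[0,\ell]$ this is Poincar\'e's inequality.
On $[\ell,\infty)$ it follows from $w\ge\sqrt2u\ge c$ and the identity $\int_\ell^\infty wv^2\theta^2=\int_\ell^\infty v^2\theta\theta'$, valid when $\theta(\ell)=0$.
Both contributions are $o(1/(Nk^2))$ for $k<k_v$.
Hence $\Gamma_v^2\simeq4N\tau k^2(k_v^2-k^2)$, which is Eq.~(\ref{eq:varicose}).
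Finally, $\max\Gamma_v\ge ce^{-\sqrt2R}$, whereas $\max\Gamma_s\le Ce^{-3\kappa R/2}$.
This proves Result 2.

\section{Vortex formation from the snake mode}
Let $\gamma\le3$, and fix any wall pair.
We impose a period $\Lambda>2\pi/k_c$ in $x$ and $y$, and let $z$ range over the whole line.
Let $\Gamma_*>0$ be the largest growth rate among the allowed wave vectors.
Let $\Pi$ be the spectral projection onto the finitely many modes with this rate.
We start from $\Psi=(u,v)+\delta\,\Phi_0$, with $\Phi_0$ in the Sobolev space $H^3$, and define
\[
{\cal T}(x,y)={\rm Im}\,(\Pi\Phi_0)_1(x,y,0).
\]
This function plays the role of the tachyon field of Ref.~\cite{TKTN}.
Every unstable snake mode has $b_1(0)\ne0$, since otherwise $\ip b{L_-b}\ge0$.
Thus ${\cal T}$ vanishes identically only if $\Pi\Phi_0=0$.

\medskip\noindent
{\bf Result 3.} {\it Suppose that $\nabla{\cal T}\ne0$ on the curve ${\cal T}=0$.
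Let $\varepsilon>0$ be sufficiently small, and then let $\delta$ be sufficiently small.
At $t=\Gamma_*^{-1}\ln(\varepsilon/\delta)$, the zeros of $\Psi_1$ for the full equations (\ref{eq:GP}) form singly quantized vortex lines.
They lie within $O(\varepsilon)$, in the $C^1$ sense, of the curve ${\cal T}=0$ in the plane $z=0$.

Suppose that $\Phi_0$ is a centered Gaussian field with $\Pi\Phi_0\neq0$, whose law is invariant under translations and quarter turns of the $x$-$y$ plane.
Then the hypothesis holds almost surely, and the mean length per unit area of this limiting curve is
\begin{equation}
n_v=\frac{k_*}{2\sqrt2},
\label{eq:nv}
\end{equation}
where $k_*$ is the root-mean-square wave number of ${\cal T}$.}
\medskip

We first bound the linear evolution.
Put $A=L_+-\partial_x^2-\partial_y^2$ and $B=L_--\partial_x^2-\partial_y^2$, with inner products now taken over the whole cell.
We have $A\ge0$ because $\gamma\le3$.
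Consider an invariant subspace on which
\begin{equation}
\ip{Aa}{BAa}\ge-\Gamma^2\ip a{Aa}.
\label{eq:hyp}
\end{equation}
The linear flow conserves both $\ip a{Aa}+\ip b{Bb}$ and $J=\ip{Bb}{ABb}+\ip{Aa}{BAa}$.
Since $\dot a=Bb$, Eq.~(\ref{eq:hyp}) gives
\[
\frac d{dt}\ip a{Aa}^{1/2}\le\ip{\dot a}{A\dot a}^{1/2}\le|J|^{1/2}+\Gamma\ip a{Aa}^{1/2}.
\]
Integrating $\dot b=-Aa$ then bounds $b$ in $H^{-1}$, and the first conserved quantity bounds it in $H^1$.
Integrating $\dot a=Bb$ bounds $a$ in $H^{-1}$.
Finally, $J\ge c\|\Phi\|_{H^3}^2-C\|\Phi\|_{H^{-1}}^2$ for $\Phi=a+ib$.
Therefore
\begin{equation}
\|\Phi(t)\|_{H^3}\le C(1+t)^3e^{\Gamma t}\|\Phi(0)\|_{H^3}.
\label{eq:semi}
\end{equation}

By Eq.~(\ref{eq:var}), condition (\ref{eq:hyp}) holds at each nonzero wave vector with $\Gamma=\Gamma_s(k)$, or with $\Gamma=0$ outside the band.
At $k=0$ it holds with $\Gamma=0$, by Eq.~(\ref{eq:long}) and $\ip{Aa}T=0$.
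At a fastest wave vector, we split off the growing and decaying modes $(a_*,\pm b_*)$.
The complement $\ip a{b_*}=\ip b{a_*}=0$ is invariant.
On it $Aa$ is $B$-orthogonal to the negative direction $b_*$, so Eq.~(\ref{eq:hyp}) holds with $\Gamma=0$.
The linear solution is therefore $e^{\Gamma_*t}[\Pi\Phi_0+o(1)]$ in $H^3$ as $t\to\infty$.

For the nonlinear terms we use the bootstrap argument of Refs.~\cite{GS,GH}.
Since $H^3$ is an algebra, these terms are bounded by $C\|\Phi\|_{H^3}^2$ for small $\Phi$.
As long as $\|\Phi\|_{H^3}\le C\delta e^{\Gamma_*t}$, Duhamel's formula and Eq.~(\ref{eq:semi}) bound their effect by
\[
C\int_0^t(1+t-s)^3e^{\Gamma_*(t-s)}\delta^2e^{2\Gamma_*s}ds\le C\delta^2e^{2\Gamma_*t}.
\]
The bound on $\Phi$ thus persists until $\delta e^{\Gamma_*t}=\varepsilon$, with $\varepsilon$ small but independent of $\delta$.
At that time, for small $\delta$,
\[
\Psi=(u,v)+\varepsilon\,\Pi\Phi_0+O(\varepsilon^2)
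\]
in $H^3$, and hence in $C^1$.

Because $u$ is increasing and $u'(0)>0$, ${\rm Re}\,\Psi_1$ vanishes exactly on a graph $z=\zeta(x,y)$ with $\|\zeta\|_{C^1}=O(\varepsilon)$.
On this graph, ${\rm Im}\,\Psi_1/\varepsilon={\cal T}+O(\varepsilon)$ in $C^1$.
The implicit function theorem gives the stated zero lines.
The gradients of ${\rm Re}\,\Psi_1$ and ${\rm Im}\,\Psi_1$ are independent on them, so the phase winds by $\pm2\pi$.

For a Gaussian seed, ${\cal T}$ is a stationary Gaussian trigonometric polynomial, which we normalize to unit variance.
At each point $\nabla{\cal T}$ is independent of ${\cal T}$, and the square symmetry makes its covariance $k_*^2/2$ times the identity.
By Bulinskaya's lemma, such a field almost surely has no degenerate zero.
By the Kac-Rice formula, its mean nodal length per unit area is the probability density of ${\cal T}$ at zero times the mean of $|\nabla{\cal T}|$ \cite{LH,AW}.
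This product is $(2\pi)^{-1/2}\cdot\sqrt\pi\,k_*/2$, which proves Result 3.

As $\Lambda\to\infty$, the fastest allowed wave numbers approach maximizers of $\Gamma_s$.
Result 1 then gives $n_v\le k_c/4$ in this limit, so that $n_v<1/(4\xi)$ in physical units at every distance.
Letting $R\to\infty$ afterwards and using Result 2, we obtain, again in physical units,
\begin{equation}
n_v\simeq\frac{4{\cal A}^2\sqrt{\gamma-1}}{3\xi}\exp\!\Big[-\sqrt{2(\gamma-1)}\,\frac R\xi\Big]\qquad(1<\gamma\le3).
\end{equation}
For $\gamma<3$ this is equivalent to Eq.~(\ref{eq:main}).
For the coupling $\gamma=2$ of Refs.~\cite{TKNT,TKTN}, it gives $n_v\xi\simeq(1-\nu)/3$, with $k_{\max}\xi\simeq(2\sqrt2/3)(1-\nu)$.
The growth time diverges as $(1-\nu)^{-3/2}$.

For $\gamma>3$ and distant walls, the fastest mode is varicose.
Its first component is odd in $z$, so it leaves the nodal plane of $\Psi_1$ intact.
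The argument that relates $n_v$ to the most unstable wave number therefore does not apply in that regime.

\section{Conclusion}
We have counted the unstable modes of a wall pair at every distance and every immiscible coupling.
The snake mode is always present, and the varicose mode appears exactly when $g_{12}>3g$.
For distant walls, both dispersion relations follow from the properties of a single wall.
For $g_{12}\le3g$, the density of the nucleated vortices has been obtained together with its numerical constant.

The closed forms are asymptotic in $R$, and we have not estimated their error at moderate distances.
The line density refers to the onset of the nonlinear stage.
It does not include the later reconnections and coarsening found numerically in Ref.~\cite{TKTN}.
The final core size, collisions at finite velocity, and the nonlinear outcome of the varicose instability remain open.

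\end{document}
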